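\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}[1][Proof]{\begin{trivlist}\item[]\textbf{#1.} }{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tv}{\tilde v}

\begin{document}
\title{\bf End Caps and Junctions in the Functionalized Cahn--Hilliard Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
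\maketitle

\begin{abstract}
\noindent
Amphiphilic polymers assemble into bilayers and filaments that terminate in end caps, branch at $Y$-junctions, and undulate near both. We construct end caps and junctions as entire solutions of the functionalized Cahn--Hilliard equation with constant coefficients, for bilayers in $\R^2$ and for filaments in $\R^3$. They exist for every tilted quartic well, an open cone of functionalization parameters, and all small $\e$, and they are local minimizers in their symmetry classes. The end cap has energy of order $\sqrt\e$ and carries undulations of order one over an inner length of order $\e^{-1/2}$. The junctions have any number $k\ge3$ of asymptotically flat arms, are connected uniformly in $\e$, and cost less than capping those arms. The proof uses a Pohozaev identity to bring the energy into Bogomolny form.
\end{abstract}

\section{End caps and junctions in amphiphilic networks}

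The functionalized Cahn--Hilliard (FCH) free energy descends from the microemulsion model of Gompper and Schick \cite{GS} and was proposed in \cite{PWet,GHPY} to describe the networks that amphiphilic molecules form in a solvent. In its strong scaling it reads
\begin{equation}\label{e:F}
\mathcal F(u)=\int \frac12\big(\e^2\Delta u-W'(u)\big)^2-\e\Big(\frac{\eta_1}{2}\e^2|\nabla u|^2+\eta_2W(u)\Big),
\end{equation}
where $W$ is a double well with unequal depths and $0<\e\ll1$. A network consists of extended pieces, bilayers or filaments, and of defects at which these pieces end or branch. The images of Jain and Bates \cite{JB03,JB04} show both kinds of defect, together with trains of beads that fade slowly along the adjoining filaments.

The extended pieces are well studied. Bilayers and their instabilities are analyzed in \cite{DHPW,CP}, the pearling of filaments in \cite{KP}, and periodically pearled equilibria in \cite{PW15}. End caps and $Y$-junctions appear in simulations, but lie outside this analysis; see the discussion in \cite{CKP}. The closest work is that of Promislow and Wu \cite{PW21}. They imitate a defect by a small spatial variation of $\eta_2$ and show that a flat planar bilayer responds with small undulations, which decay on the inner length scale $\e^{-1/2}$. For constant coefficients they find no orbit homoclinic to the bilayer in the truncated normal form. To our knowledge, no end cap or junction of the FCH equation has been constructed. We construct both, with constant coefficients. Neither is a small perturbation of a flat state.

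\paragraph{Flat bilayers and filaments at zero tension.}
We work in inner variables $z=(x,y)\in\R\times\R^d=\R^n$, with $d=1$ for bilayers and $d=2$ for filaments. Critical points of \eqref{e:F} under a mass constraint satisfy
\begin{equation}\label{e:FCH}
\big(\Delta-W''(u)+\e\eta_1\big)\big(\Delta u-W'(u)\big)+\e(\eta_1-\eta_2)W'(u)=\e\gamma,
\end{equation}
where $\gamma$ is the Lagrange multiplier. An affine change of $u$ and a dilation bring every quartic double well with unequal depths to the form
\begin{equation}\label{e:W}
W(u)=\tfrac12u^2-\tfrac13u^3+\tfrac b4u^4,\qquad 0<b<\tfrac29 .
\end{equation}
Its critical points are $0<u^\circ<u_+$. We also use the limiting case $b=0$, with $u_+=\infty$.

For $0\le b<\frac29$ the equation $\Delta_yu_0=W'(u_0)$ has, up to translation, exactly one positive decaying solution on $\R^d$. It is radial, and the kernel of $\cL_0=\Delta_y-W''(u_0)$ is spanned by the $\partial_{y_i}u_0$. For $d=1$ this is elementary. For $d=2$ it is \cite[Theorem 2]{LRN}, after rescaling, when $b>0$, and \cite{GNN,Kw,We} when $b=0$. It follows that $u_0$ depends continuously on $b$. We set
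\[
\sigma=\int_{\R^d}\tfrac12|\nabla u_0|^2+W(u_0)\,dy=\frac1d\int_{\R^d}|\nabla u_0|^2\,dy,
\]
the second form being Pohozaev's identity.

Let $u_\infty=\e\gamma+O(\e^2)$ be the small constant solution of \eqref{e:FCH}. Write $u=u_\infty+v$ and $W_\e(v)=W(u)-W(u_\infty)-W'(u_\infty)v$. Up to a constant and a multiple of $\Delta v$, the Lagrangian of \eqref{e:FCH} is
\begin{equation}\label{e:dens}
e_\e(v)=\tfrac12S_\e(v)^2+\e Q_\e(v),\qquad S_\e(v)=\Delta v-W_\e'(v),\qquad Q_\e(v)=-\tfrac{\eta_1}2|\nabla v|^2+V_\e(v),
\end{equation}
where $V_\e(v)=\e^{-1}W'(u_\infty)W_\e'(v)-\eta_2\big(W(u)-W(u_\infty)\big)-\gamma v$. The polynomial $V_\e$ is smooth in $(\e,\gamma)$, vanishes to second order at $v=0$, and satisfies $V_0(v)=\gamma(W'(v)-v)-\eta_2W(v)$.

One expects a free end to be at rest only if lengthening the structure costs nothing. This selects $\gamma$. Let $H^m_*$ denote the radial functions $q$ on $\R^d$ with $\exp(\frac12\sqrt{1+|y|^2})\,q\in H^m$.

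\begin{Lemma}\label{l:flat}
For small $\e$ there are $\gamma_\e=\gamma_0+O(\e)$ and $v_h=u_0+O(\e)$ such that $u_h=u_\infty+v_h(y)$ solves \eqref{e:FCH} with $\gamma=\gamma_\e$, and $\int_{\R^d}e_\e(v_h)\,dy=0$. Here
\[
\gamma_0=-\frac{(d\eta_1+(2-d)\eta_2)\,\sigma}{2\int u_0\,dy}.
\]
Moreover $S_\e(v_h)=\e w_h$ with $w_h=w_0+O(\e)$. The errors are in $H^m_*$ for every $m$.
\end{Lemma}
\begin{Proof}
The map $\cL_0:H_*^{m+2}\to H_*^m$ is an injective compact perturbation of $\Delta_y-1$, hence an isomorphism. At $\e=0$ the equation for $v_h$ has linearization $\cL_0^2$, so it has a solution that is smooth in $(\e,\gamma)$. The quantity $\e^{-1}\int e_\e(v_h)$ is smooth as well, and at $\e=0$ it equals
\[
\int Q_0(u_0)=-\tfrac12(d\eta_1+(2-d)\eta_2)\sigma-\gamma\int u_0 .
\]
A second use of the implicit function theorem gives $\gamma_\e$.
\end{Proof}

From now on $\gamma=\gamma_\e$, and $V_0$ is taken with $\gamma=\gamma_0$.

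\paragraph{Defects of the constant coefficient equation.}
Let $k$ be the number of arms. For $k=1$, let $\Gamma$ be the $x$-axis, let $\Sigma=\R^n$, and let $\G=O(d)$ act on $y$. For $k\ge3$, let $(r,\theta)$ be polar coordinates in the $(x,y_1)$-plane. Let $\G$ be generated by the rotation $\theta\mapsto\theta+2\pi/k$ and the reflections $y_i\mapsto-y_i$. Let $\Gamma$ be the star formed by the $k$ images of the half-axis $\{x\ge0,\,y=0\}$, and let $\Sigma=\{|\theta|<\pi/k\}$. In either case $\dist(z,\Gamma)=|y|$ on $\Sigma$. The energy per arm is
\[
E(v)=\lim_{X\to\infty}\int_{\Sigma\cap\{|x|<X\}}e_\e(v)\,dz .
\]
We call $u=u_\infty+v$ a \emph{symmetric local minimizer} if $E(v+\xi)\ge E(v)$ for all $\G$-invariant $\xi\in C_c^\infty(\R^n)$ with $\|\xi\|_\infty$ below a positive constant independent of $\e$. The parameters enter through
\begin{equation}\label{e:par}
\kappa=\frac{2\eta_2-3\eta_1}{6-d},\qquad \beta=\frac{d\eta_1+(2-d)\eta_2}{2(6-d)},\qquad \mu=\frac{b|\beta|}{\kappa},\qquad c=\sqrt{2\kappa\e}.
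\end{equation}

\begin{Theorem}[End caps]\label{t:cap}
Let $d\in\{1,2\}$, $k=1$ and $\bar b<\frac29$. There are $\mu_0,C>0$ with the following property. If $0<b\le\bar b$, $\kappa>0$ and $\mu\le\mu_0$, then for all small $\e>0$ equation \eqref{e:FCH} has a smooth bounded solution $u=u_\infty+v$, radial in $y$, with
\[
u-u_\infty\in H^2(\{x<0\}),\qquad u-u_h\in H^2(\{x>0\}).
\]
It has these properties.
\begin{enumerate}
\item It is a symmetric local minimizer.
\item As $\e\to0$,
\[
\Big|\frac{E(v)}{c\sigma}-1\Big|\le C\mu+o(1),\qquad \Big|\frac c\sigma\int_{\R^n}u_x^2-1\Big|\le C\sqrt\mu+o(1).
\]
\item There is a constant $\ell$, independent of $\e$, and an interval $I$ with $\ell^{-1}\e^{-1/2}\le|I|\le\ell\,\e^{-1/2}$, such that $u(\cdot,0)$ both rises and falls by at least $1/\ell$ in every subinterval of $I$ of length $\ell$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Junctions]\label{t:Y}
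Let $d\in\{1,2\}$, $k\ge3$ and $\bar b<\frac29$. There are $\mu_0,\tau_1,R_0,C>0$ with the following property. If $0<b\le\bar b$, $\kappa>0$ and $\mu\le\mu_0$, then for all small $\e>0$ equation \eqref{e:FCH} has a smooth bounded $\G$-invariant solution $u=u_\infty+v$ with $u-u_h\in H^2(\Sigma)$. It has these properties.
\begin{enumerate}
\item It is a symmetric local minimizer.
\item On all of $\Gamma$ we have $v\ge a_1$, with $a_1>0$ independent of $\e$. Where $\dist(z,\Gamma)\ge R_0$ we have $|v|\le\frac18$.
\item $E(v)\le c\,(\sigma-\tau_1/2)$ and $\int_\Sigma u_x^2\le C/c$.
\end{enumerate}
\end{Theorem}

The case $k=3$ is the $Y$-junction. By 2, its arms do not pinch off as $\e\to0$. By 3, after decreasing $\mu_0$, it has less energy than three end caps.

\begin{Remark}
For filaments $\mu=b|\eta_1|/(2\eta_2-3\eta_1)$, so for every well and every $\eta_1$ the theorems hold for all large $\eta_2$. For planar bilayers $\mu=b|\eta_1+\eta_2|/(4\eta_2-6\eta_1)$. For every well they then hold in a cone around the ray $\eta_2=-\eta_1>0$. In both dimensions the admissible cone exhausts the half-plane $2\eta_2>3\eta_1$ as $b\to0$, and so includes the physical sign $\eta_1>0$. For $d=1$ this half-plane is the limit of the whole undulating regime of \cite{PW21} at zero tension; see Remark~\ref{r:alpha}. Replacing $\e$ by $\e^2$ in \eqref{e:FCH} gives the same results for the weak FCH scaling.
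\end{Remark}

\begin{Remark}
The constant $\mu_0$ comes from compactness and is not explicit. We do not study perturbations that break the symmetry. For junctions we bound the amount of undulation from above only.
\end{Remark}

\paragraph{The Bogomolny structure.}
At $\e=0$ every solution of $\Delta u=W'(u)$ has zero energy, so the first-order term must do the selecting. A Pohozaev multiplier shows that on such solutions $Q_0$ equals $\kappa u_x^2$, up to a divergence and a relative error $O(\mu)$. Hence, roughly,
\[
E\approx\frac12\int S_0(u)^2+c^2u_x^2=\frac12\int\big(S_0(u)+cu_x\big)^2+c\,[\tau],\qquad \tau(x)=\int\tfrac12|\nabla_yu|^2-\tfrac12u_x^2+W(u)\,dy .
\]
The tension $\tau$ equals $0$ in the solvent and $\sigma$ on the flat profile. The square vanishes on slow travelling waves of $u_t=\Delta u-W'(u)$. Section 2 constructs these waves, and $k$-armed analogues, by a degree argument. Section 3 makes the approximation of $E$ rigorous. Section 4 minimizes $E$ under pointwise constraints and shows that the constraints are inactive.

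Several ingredients have a history. Completing the square is Bogomolny's device \cite{Bo}, and $\tau$ is the Hamiltonian of \cite{Gui}. Symmetric minimization and the removal of constraints are familiar from Allen--Cahn systems \cite{BGS,AF}. For $\Delta u=u-u^p$, Dancer \cite{Da} found periodic solutions that decay in $y$, and solutions with several periodic ends were constructed in \cite{Ma,DKPW}. Waves that join a ground state to a constant are known for large speeds, where they are monotone \cite{MN}, and connecting orbits in cylinders of bounded cross-section were obtained by Conley index in \cite{FSV}. We do not use these existence results, nor any classification or nondegeneracy of Dancer's solutions.

\section{The second-order equation with a small drift}

Fix $\bar b<\frac29$ and $k\ge3$. In this section $c\ge0$ is a free parameter and $b\in[0,\bar b]$. Unless $b$ is said to be fixed, constants are uniform in $b$, and $b$ may vary along the sequences in compactness arguments. We study
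\begin{equation}\label{e:drift}
\Delta u+c\nabla\phi\cdot\nabla u=W'(u),\qquad \phi=x\quad\text{or}\quad\phi=\sqrt{1+r^2}.
\end{equation}
We use that $W''\ge\frac12$ on $(-\infty,\frac14]$, that $W(u)\ge u^2/6$ on $[0,1]$, that $W(3)<0$, and that $1\le u^\circ<3<u_+$.

We also use the maximum principle for bounded functions and operators $\Delta+c\nabla\phi\cdot\nabla-V$ with $\inf V>0$, on arbitrary open sets. It shows that a bounded solution in $\R^n$, or in a ball with zero boundary values, lies in $[0,u_+]$, and exceeds $\frac14$ somewhere unless it is zero. If $d_j$ is the distance to a ray or line, then $\Delta e^{-d_j/2}\le\frac14e^{-d_j/2}$. Sums of these functions serve as barriers when $c\le\frac12$. Thus, if $u\le\frac14$ outside a fixed neighborhood of $\Gamma$, then $u$ and its derivatives are $O(e^{-\dist(z,\Gamma)/2})$.

A solution is \emph{stable} in an open set if $\int e^{c\phi}(|\nabla\xi|^2+W''(u)\xi^2)\ge0$ for all test functions $\xi$ in that set. This holds if the linearized equation has a positive supersolution there, and it passes to limits. A function has a \emph{plateau} if it exceeds $3$ on a closed ball of radius $R_*$ in its domain, with $R_*$ from the next lemma. The absence of plateaus also passes to limits.

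\begin{Lemma}\label{l:plat}
There are $R_*,M,c_0>0$ such that the following hold for $c\le c_0$.

(a) Let $u>0$ be a supersolution of \eqref{e:drift} in $B_L$, $L\le\infty$. If $u\le1$ at the center of a closed ball of radius $R_*$ in $B_L$, then $u$ has no plateau.

(b) A bounded entire solution without plateau satisfies $0\le u\le M-1$.
\end{Lemma}
\begin{Proof}
(a) We slide a subsolution, as in \cite{AW}. Let $\bar W$ be the well with $b=\bar b$, so that $W'\le\bar W'$ on $[0,\infty)$. Choose $h\in(1,3)$ with $\bar W(h)<0$. The solution of $p''+c_1p'=\bar W'(p)$ with $p(0)=h$, $p'(0)=0$ decreases to zero in a finite time $T$ when $c_1=0$, and hence for some $c_1>0$. Choose $R'$ and $c_0\le\frac12$ with $(n-1)/R'+c_0\le c_1$, and put $R_*=R'+T$. The function equal to $h$ for $|z|\le R'$ and to $p(|z|-R')$ for $R'\le|z|\le R_*$ vanishes on $\partial B_{R_*}$, and all its translates are $C^{1,1}$ subsolutions. If $u$ has a plateau, it lies above one translate. By the strong maximum principle it lies above every translate supported in $B_L$. So $u>h>1$ at all their centers.

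(b) Since $bu\le1$, we have $-u\le-\Delta u-c\nabla\phi\cdot\nabla u\le u^2$. The weak Harnack inequality \cite[Theorem 8.18]{GT} and the absence of plateaus bound $\|u\|_{L^{5/2}(B_{2R_*}(z))}$ uniformly in $z$. On these balls, therefore, $\|u^2\|_{L^{7/4}}\le C\|u\|_\infty^{4/7}$. As $\frac74>\frac n2$, \cite[Theorem 8.17]{GT} gives $\|u\|_\infty\le C(1+\|u\|_\infty^{4/7})$.
\end{Proof}

\begin{Lemma}\label{l:liou}
Let $c=0$, and let $u\ge0$ be a bounded solution without plateau. Then $u\equiv0$ in each of the following cases.

(a) $u$ is entire, stable, and monotone in some direction.

(b) $u$ is defined in a half-space and vanishes on its boundary.
\end{Lemma}
\begin{Proof}
(a) The limit $\bar u\ge u$ in the direction of increase is a stable solution in at most two variables. Such a solution is constant, or one-dimensional and strictly monotone \cite{BCN,FaSV}. The second case would join two critical points of $W$ at the same level, and there are none. The stable constants are $0$ and $u_+$, and $u_+$ has a plateau.

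(b) A positive solution of $\Delta u+f(u)=0$ in a half-space with zero boundary values, with $f$ Lipschitz and $f(0)\ge0$, is strictly increasing in the normal direction \cite[Theorem 1.1]{BCN}. If $u\not\equiv0$, it is therefore stable, and its limit at infinity contradicts (a).
\end{Proof}

\paragraph{Two classes of solutions.}
Let $\cS(c)$ consist of the bounded entire solutions with $\phi=x$ that are even in $y$ and tend to zero as $|y|\to\infty$, uniformly in $x$. The next lemma is a variant of the moving plane results in \cite{Da,FMR}.

\begin{Lemma}\label{l:mp}
A nonzero $u\in\cS(c)$ is radial in $y$, and $\partial_{y_i}u<0$ for $y_i>0$.
\end{Lemma}
\begin{Proof}
Fix a unit vector $\nu\in\R^d$. On $\{y\cdot\nu>\lambda\}$ put $w_\lambda(z)=u(z^\lambda)-u(z)$, where $z^\lambda$ is the reflection in $\{y\cdot\nu=\lambda\}$. If $w_\lambda$ is negative somewhere, the maximum principle shows that it is negative at a point where $u>\frac14$. So $w_\lambda\ge0$ for large $\lambda$.

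Suppose that, as $\lambda$ decreases, this first fails just below some $\lambda_*>0$. Take $\lambda_j\uparrow\lambda_*$ and points $z_j$ with $w_{\lambda_j}(z_j)<0$ and $u(z_j)>\frac14$. Their $y$-components are bounded. After translating in $x$ we obtain a nonzero limit $\bar u\in\cS(c)$. Its difference $\bar w_{\lambda_*}\ge0$ has an interior zero, or a boundary point with zero normal derivative. So $\bar w_{\lambda_*}\equiv0$. Being even as well, $\bar u$ is periodic in the direction $\nu$, which is impossible.

Thus $w_\lambda\ge0$ for all $\lambda\ge0$ and all $\nu$. This gives symmetry and monotonicity. Strictness follows from the strong maximum principle.
\end{Proof}

Let $\Omega=\{0<\theta<\pi/k\}$. For $L\le\infty$, let $\cY(c,L)$ consist of the bounded $\G$-invariant solutions in $B_L$ with $\phi=\sqrt{1+r^2}$ that
\begin{itemize}
\item have no plateau, and vanish on $\partial B_L$ if $L<\infty$;
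\item are nonincreasing in $\theta$, and stable, in $\Omega\cap B_L$;
\item if $d=2$, are nonincreasing in $y_2$, and stable, in $\{y_2>0\}\cap B_L$.
\end{itemize}
By Lemma~\ref{l:plat}, the set $\cY:=\cY(0,\infty)$ is compact in $C^2_{\rm loc}$, and it contains all limits of members of $\cY(c,L)$ as $c\to0$ and $L\to\infty$.

\begin{Lemma}\label{l:conf}
(a) After decreasing $c_0$, there is $R_0$ with the following property. Members of $\cS(0)$ are at most $\frac1{16}$ where $|y|\ge R_0$. Members of $\cY(c,\infty)$, $c\le c_0$, are at most $\frac1{16}$ where $\dist(z,\Gamma)\ge R_0$. All of them lie in $[0,M-1]$.

(b) Fix $b>0$. If $c_j\to0$, $L_j\to\infty$, $u_j\in\cY(c_j,L_j)$ and $u_j(z_j)\ge\frac1{16}$, then $\dist(z_j,\partial B_{L_j})\to\infty$ and $\dist(z_j,\Gamma)$ is bounded.
\end{Lemma}
\begin{Proof}
The range in (a) comes from Lemma~\ref{l:plat}, and the first claim in (b) from Lemma~\ref{l:liou}(b). Suppose now that $c_j\to0$, $u_j(z_j)\ge\frac1{16}$ and $\dist(z_j,\Gamma)\to\infty$. We may assume $z_j\in\overline\Omega$, with $y_2\ge0$ if $d=2$.

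If $y_2\to\infty$, the translates $u_j(z_j+\cdot)$ converge to a nonzero stable solution that is monotone in $y_2$. Otherwise $y_1\to\infty$. We then replace the angle $\theta$ of $z_j$ by $\min(\theta,\pi/2k)$. This does not decrease $u_j(z_j)$, and now $\dist(z_j,\partial\Omega)\to\infty$. The limit is again nonzero and stable, and it is monotone in the limiting angular direction. Both cases contradict Lemma~\ref{l:liou}(a). The same argument applies to $\cS(0)$, whose members are monotone and stable in $\{y_1>0\}$ by Lemma~\ref{l:mp}.
\end{Proof}

Membership in $\cY$ can be detected on a bounded set. This will keep a minimizing junction from opening up into a loop.

\begin{Lemma}\label{l:iso}
Fix $b$ and $a>0$. Let $\mathcal X(a)$ consist of the $\G$-invariant entire solutions with $c=0$ such that $0\le u\le M$, $u\ge a$ on $\Gamma$, and $u\le\frac18$ where $\dist(z,\Gamma)\ge R_0$. There are $R_1,\delta_1>0$ such that every $u\in\mathcal X(a)$ with $\dist_{L^\infty(B_{R_1})}(u,\cY)\le\delta_1$ belongs to $\cY$.
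\end{Lemma}
\begin{Proof}
Both sets are compact, so it suffices to show that if $u_j\in\mathcal X(a)$ converge to $u\in\cY$, then $u_j\in\cY$ for large $j$.

Every limit of translates of members of $\mathcal X(a)$ to $x=+\infty$ is a nonzero member of $\cS(0)$. By Lemma~\ref{l:mp} and Hopf's lemma, there are $m,X>0$ such that
\begin{equation}\label{e:hopf}
-\partial_{y_i}u_j\ge m\,y_i\qquad\text{for } x\ge X,\ |y|\le R_0,\ y_i\ge0 .
\end{equation}
The function $\psi_j=-\partial_\theta u_j=-x\partial_{y_1}u_j+y_1\partial_xu_j$ solves the linearized equation and vanishes on $\partial\Omega$. By \eqref{e:hopf} it is at least $y_1(mx-C)$ in the far part of $\Omega\cap\{|y|\le R_0\}$. The limit $-\partial_\theta u\ge0$ is not identically zero, because $u\ge a$ on $\Gamma$ while $u$ decays away from $\Gamma$. So it is positive in $\Omega$, with nonzero normal derivative on the two faces. Hence, for any $r_0>0$ and large $j$, we have $\psi_j\ge0$ on $\overline\Omega\cap\{|y|\le R_0,\ r\ge r_0\}$.

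Let $\Omega'$ be the rest of $\Omega$. Functions vanishing on $\partial\Omega$ satisfy $\int|\nabla\xi|^2\ge k^2\int\xi^2/r^2$. For small $r_0$ it follows that
\[
\int|\nabla\xi|^2+W''(u_j)\xi^2\ge\tfrac12\int\xi^2,\qquad \xi\in H^1_0(\Omega').
\]
For $\xi=e^{-|z|/2}\psi_j^-$, the equation shows that the left side equals $\frac14\int\xi^2$. So $\psi_j\ge0$, and then $\psi_j>0$, in $\Omega$. This gives monotonicity and stability there.

When $d=2$, \eqref{e:hopf} and Hopf's lemma likewise give $-\partial_{y_2}u_j\ge0$ on $\{y_2>0,\ \dist(z,\Gamma)\le R_0\}$. The maximum principle then gives positivity in $\{y_2>0\}$. Finally, $u_j$ has no plateau, by Lemma~\ref{l:plat}(a).
\end{Proof}

\paragraph{Force balance and degree.}
For a $\G$-invariant solution with $\phi=\sqrt{1+r^2}$, put
\[
J_u=\nabla\phi\cdot\nabla u-u_x,\qquad F(u)=\sin\frac\pi k\int_{\partial\Sigma}\tfrac12|\nabla u|^2+W(u).
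\]
In $\Sigma$ we have $|J_u|\le C(1+|y|)(1+x)^{-1}|\nabla u|$. So the exponential decay in $y$ bounds $J_u$ by a fixed function in $L^2(\Sigma)$. With $e_1$ the unit vector in the $x$ direction, the equation gives
\begin{equation}\label{e:force}
\dv\Big(u_x\nabla u-\big(\tfrac12|\nabla u|^2+W(u)\big)e_1\Big)=-c\,(u_x^2+J_uu_x).
\end{equation}
By symmetry the normal derivative of $u$ vanishes on $\partial\Sigma$, so the outward flux through $\partial\Sigma$ is $F(u)$.

\begin{Lemma}\label{l:excl}
There is $a_0\in(0,\frac14]$ such that every $u\in\cY(c,\infty)$ with $c\le c_0$ and $u(0)\le a_0$ satisfies $u\le\frac12$ on $\partial\Sigma$. For fixed $b>0$, all small $c>0$ and all large $L<\infty$, the class $\cY(c,L)$ has no nonzero member with $u(0)\le a_0$.
\end{Lemma}
\begin{Proof}
Outside a fixed ball, $\partial\Sigma$ lies at distance at least $R_0$ from $\Gamma$. Inside that ball we apply Harnack's inequality. This proves the first claim.

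Suppose that nonzero $u_j\in\cY(c_j,L_j)$ have $u_j(0)\le a_0$, with $c_j\to0$ and $L_j\to\infty$. We may assume $u_j\to u\in\cY$. By the first claim and Lemma~\ref{l:conf}(b), $u_j\le1$ on $\partial\Sigma$ for large $j$, and $|\nabla u_j|\le Ce^{-|y|/2}$ in $\Sigma\cap B_{L_j}$. Integrate \eqref{e:force} over this set. The flux through the sphere has density $\frac12|\nabla u_j|^2x/L_j\ge0$. Therefore
\[
F(u_j)+\tfrac{c_j}2\|\partial_xu_j\|_{L^2(\Sigma)}^2\le\tfrac{c_j}2\|J_{u_j}\|^2_{L^2(\Sigma)},\qquad F(u_j)\ge0 .
\]
If $u\not\equiv0$, then $\liminf F(u_j)>0$ while the right side tends to zero, a contradiction.

If $u\equiv0$, then $\|J_{u_j}\|_{L^2(\Sigma)}\to0$ by dominated convergence, so $\|\partial_xu_j\|_{L^2(\Sigma)}\to0$. Let $z_j\in\overline\Sigma$ be a point with $u_j(z_j)=\frac14$ and least $x$-coordinate $x_j$. Then $x_j\to\infty$. By Lemma~\ref{l:conf}(b), the translates by $z_j$ converge to an entire solution that is nonzero, independent of $x$, and at most $\frac14$ for $x\le0$. This contradicts the maximum principle.
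\end{Proof}

\begin{Proposition}\label{p:wave}
There is $\tau_1\in(0,\sigma/2]$, uniform in $b$, such that for fixed $b>0$ and all small $c>0$ the following hold.

(a) There is $U\in\cY(c,\infty)$ with $U(x,\cdot)\to u_0$ as $x\to+\infty$, and
\[
c\,\|U_x\|^2_{L^2(\Sigma)}\le\sigma-\tau_1,\qquad \|\Delta U-W'(U)+cU_x\|_{L^2(\Sigma)}\le Cc .
\]

(b) There is $U\in\cS(c)$ with $U(x,\cdot)\to0$ as $x\to-\infty$, $U(x,\cdot)\to u_0$ as $x\to+\infty$, and $c\,\|U_x\|^2_{L^2(\R^n)}=\sigma$. It satisfies $0\le U\le M-1$, and $U\le\frac1{16}$ for $|y|\ge R_0$.
\end{Proposition}
\begin{Proof}
\emph{Step 1. For each $a\in(0,a_0]$ there is $U_a\in\cY(c,\infty)$ with $U_a(0)=a$.}
Take $c$ small and $L$ large, as in Lemma~\ref{l:excl}. Let $\mathcal C\subset C^1(\overline{B_L})$ be the closed convex set of $\G$-invariant functions with values in $[0,u_+]$ that have the monotonicity properties of $\cY(c,L)$. Choose $m\ge1$ such that $\Pi(u)=mu-W'(u)$ is strictly increasing on $[0,u_+]$. Let $g=g_1(r/L)g_2(\theta)$ be smooth and $\G$-invariant, with values in $[0,1]$. Here $g_1=0$ on $[0,\frac12]$ and $g_1=1$ on $[\frac35,\infty)$, while $g_2$ is nonincreasing on $[0,\pi/k]$, equal to $1$ near $0$, and equal to $0$ near $\pi/k$. With zero Dirichlet data, define
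\[
T_\lambda u=(m-\Delta-c\nabla\phi\cdot\nabla)^{-1}\big[(1-\lambda g)\Pi(u)+\lambda g\,mu_+\big],\qquad 0\le\lambda\le1 .
\]
The bracket is nondecreasing in $u$ and in $g$, and lies in $[0,mu_+]$. Both $\partial_\theta$ and $\partial_{y_2}$ commute with the elliptic operator. A nonnegative function vanishing on $\partial B_L$ has $\partial_\theta u=0$ and $y_2\partial_{y_2}u\le0$ there. So the maximum principle gives $T_\lambda\mathcal C\subset\mathcal C$, and the images are relatively compact. We use the fixed point index in $\mathcal C$ \cite[\S11]{Am}.

Let $u$ be a fixed point with $\lambda>0$ and $u(0)\le a$. It is a positive supersolution of \eqref{e:drift}, so it has no plateau. The function $-u_\theta\ge0$ satisfies
\[
\big(m-\Delta-c\nabla\phi\cdot\nabla-(1-\lambda g)\Pi'(u)\big)(-u_\theta)=-\lambda g_\theta\,(mu_+-\Pi(u))\ge0\quad\text{in }\Omega\cap B_L,
\]
with a right side that is not identically zero. So it is positive, and the quadratic form of this operator, with weight $e^{c\phi}$, is nonnegative in $\Omega\cap B_L$. The same holds in $\{y_2>0\}$, by means of $-u_{y_2}$. Where $\lambda g=0$, this is the form in the definition of stability.

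There is no such fixed point for $\lambda=1$. Indeed $g=1$ on a ball of radius proportional to $L$. There $u_+-u$ lies in the kernel of $m-\Delta-c\nabla\phi\cdot\nabla$, so it is exponentially small near the center, and $u$ has a plateau.

Suppose that no fixed point with $\lambda\in(0,1]$ has $u(0)=a$. Then the index of $T_\lambda$ on $\{u(0)<a\}$ is zero for all these $\lambda$. On the other hand,
\[
\|T_\lambda u\|_\infty\le\big(1-\tfrac1{2m}\big)\|u\|_\infty+\lambda u_+\qquad\text{if }\|u\|_\infty\le\tfrac14 .
\]
So for small $\lambda$ the homotopy $tT_\lambda$, $0\le t\le1$, shows that the index on $\{\|u\|_\infty<a/2\}$ is one. There is therefore a fixed point with $u(0)<a$ and $\|u\|_\infty\ge a/2$. Letting $\lambda\to0$ contradicts Lemma~\ref{l:excl}.

Thus for every large $L$ some fixed point has $u(0)=a$. It solves \eqref{e:drift} for $r<L/2$, and $L\to\infty$ gives $U_a$.

\emph{Step 2. Proof of (a).}
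Let $U=U_{a_0}$. By Lemma~\ref{l:excl} and Harnack's inequality, $F(U)\ge2\tau_1$ with a uniform $\tau_1\in(0,\sigma/2]$. Integrate \eqref{e:force} over $\Sigma\cap\{x<X\}$ to obtain
\[
\int_{\Sigma\cap\{x=X\}}\tfrac12|\nabla_yU|^2-\tfrac12U_x^2+W(U)=F(U)+o_{X\to\infty}(1)+c\int_{\Sigma\cap\{x<X\}}U_x^2+J_UU_x .
\]
The left side is bounded, so $c\|U_x\|_{L^2(\Sigma)}^2\le C$. Every limit of translates along the arm is then independent of $x$, and so equals $0$ or $u_0$. The right side converges to a number that is at least $2\tau_1-Cc>0$. Hence the limit is $u_0$, and that number is $\sigma$. Since $c\int|J_UU_x|\le C\sqrt c$, the first estimate follows. The second is the bound on $cJ_U$.

\emph{Step 3. Proof of (b).}
Keep $c$ fixed and let $a\to0$. Translate $U_a$ in $x$ so that the least $x$-coordinate of a point of $\overline\Sigma$ with $U_a=\frac14$ becomes zero. By Harnack's inequality the shifts tend to infinity. We obtain a nonzero limit $U\in\cS(c)$ with the stated pointwise bounds, and with $U\le\frac14$ for $x\le0$. The barrier $e^{x/2}$ shows that $U$ decays as $x\to-\infty$. So its tension at $X$ equals $c\int_{\{x<X\}}U_x^2$, and we conclude as in Step 2.
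\end{Proof}

\section{Reduction of the energy to Bogomolny form}

We return to $\e>0$ and $c=\sqrt{2\kappa\e}$, and allow $k=1$ or $k\ge3$. For $k=1$ we use the constants $R_0$ and $\tau_1$ of $k=3$. Constants $C$ depend only on $d,k,\bar b$. Constants $C'$ may also depend on $b$, $\eta_1$, $\eta_2$ and other quantities fixed before $\e$. The threshold for $\e$ may depend on all of these. In particular $u_\infty$, $v_h-u_0$ and $\e w_h$ are as small as we please. Terms $o(1)$ refer to $\e\to0$ and are uniform in $v$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the product and norm of $L^2(\R^d)$, and $\|\cdot\|$ for the norm of $L^2(\Sigma)$.

Let $\cA_k$ consist of the functions $v\in H^2_{\rm loc}(\R^n)$ that lie in $H^2(\Sigma\cap\{|x|<X\})$ for every $X$ and satisfy
\begin{equation}\label{e:con}
|v|\le M\ \text{ in }\R^n,\qquad |v|\le\tfrac18\ \text{ where }\dist(z,\Gamma)\ge R_0 .
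\end{equation}
We require $\G$-invariance if $k\ge3$, but only evenness in each $y_i$ if $k=1$.

For $k\ge3$, fix a smooth cutoff $\chi(x,y_1)$ with values in $[0,1]$ and bounded derivatives. It is even in $y_1$, supported in $\Sigma\cap\{x\ge1\}$, and equal to $1$ on $\{|\theta|\le\pi/2k,\ x\ge2\}$. Let $D$ be the complement of the last set in $\Sigma$. On $D$ we have $|y|\ge|z|/C-C$. For $k=1$ put $\chi=1$ and $D=\emptyset$. In both cases $\tv=\chi v$ belongs to $\cA_1$.

We call $0$ and $v_h$ the \emph{wells}. Fix a smooth $s_0:\R\to[0,1]$ that equals $0$ below $\frac13$ and $1$ above $\frac23$. For a function $q$ on $\R^d$ put
\[
s(q)=s_0\big(\langle q,u_0\rangle/|u_0|_2^2\big),\qquad \rho(q)=\min\big(\|q\|_{H^2},\|q-v_h\|_{H^2}\big).
\]
For $v\in\cA_k$ we write $s=s(x)$ and $\rho=\rho(x)$ for the values at $\tv(x,\cdot)$. Since $s(q)$ is $0$ or $1$ near the wells,
\begin{equation}\label{e:s}
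s(1-s)\le C\rho,\qquad |s'|\le C\min(1,\rho)\,|\tv_x|_2 .
\end{equation}
The renormalized residual and the Bogomolny energy are
\[
Z=S_\e(v)-\e\chi s\,w_h\ \text{ on }\Sigma,\qquad \cB(v)=\tfrac12\|Z\|^2+\tfrac{c^2}2\|v_x\|^2 .
\]
Finally, the tension of $v$ is
\[
\tau(x)=\int_{\R^d}\tfrac12|\nabla_y\tv|^2-\tfrac12\tv_x^2+W_\e(\tv)\,dy,\qquad\text{so that}\qquad \tau'=-\langle S_\e(\tv),\tv_x\rangle .
\]

\begin{Lemma}\label{l:split}
Every $v\in\cA_k$ with $Z\in L^2(\Sigma)$ can be written $v=v_1+v_2$, where
\[
\|v_1\|_{W^{2,4}(B_1(z))}\le Ce^{-\dist(z,\Gamma)/2},\qquad \|v_2\|_{H^2(\R^n)}\le C\|Z\| .
\]
In particular, for $k\ge3$ and $X\ge0$,
\begin{equation}\label{e:D}
\|v\|_{H^2(D\cap\{x>X\})}\le C\big(e^{-X/C}+\|Z\|\big).
\end{equation}
\end{Lemma}
\begin{Proof}
Extend $Z$ to $\R^n$ by symmetry. Let $V=W_\e'(v)/v$ where $\dist(z,\Gamma)\ge R_0$, and $V=1$ elsewhere. Then $\frac12\le V\le2$, and $(\Delta-V)v=Z+h$ with $|h|\le Ce^{-\dist(z,\Gamma)/2}$. Put $v_2=(\Delta-V)^{-1}Z$. As $n\le3$, this function is bounded. So $v_1$ is a bounded solution of $(\Delta-V)v_1=h$. The barriers of Section 2 and interior estimates finish the proof.
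\end{Proof}

Lemma~\ref{l:split} yields the following \emph{compactness principle}. Let $\e_j\to0$ and $\|Z_j\|\to0$. Then $v_j(z_j)\to0$ whenever $\dist(z_j,\Gamma)\to\infty$. For any $x_j$, a subsequence of $v_j(\cdot+x_je_1)$ converges locally uniformly to a bounded, hence nonnegative, entire solution $u$ of $\Delta u=W'(u)$. If $k=1$ or $x_j\to+\infty$, then $u\in\cS(0)$. In that case $\tau_j(x_j)$ converges to the tension of $u$, which is constant in $x$. To see this, note that the parts $v_1$ are compact in $C^1_{\rm loc}$ and decay uniformly, while the parts $v_2$ tend to zero uniformly, and together with their gradients tend to zero in $L^2$ on every slice.

\begin{Lemma}\label{l:coer}
Let $v\in\cA_1$ and $N:=\|Z\|^2+\|v_x\|^2<\infty$. Then
\[
\|\nabla v_x\|^2+\int_\R\rho^2\,dx\le CN,
\]
and there are wells $q_\pm$ with $v-q_\pm\in H^2(\{\pm x>0\})$. This also holds for $\e=0$.
\end{Lemma}
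\begin{Proof}
Multiply the definition of $Z$ by $\partial_x(\xi^2v_x)$, where $\xi(x)$ is a cutoff. This gives
\[
\int Z\,\partial_x(\xi^2v_x)=\int\nabla v_x\cdot\nabla(\xi^2v_x)+W_\e''(v)\xi^2v_x^2+\e s'\xi^2w_hv_x .
\]
Letting $\xi\to1$ yields $\|\nabla v_x\|^2\le CN$.

Next put $f(q)=\Delta_yq-W_\e'(q)-\e s(q)w_h$. This vanishes at the wells, and $f(v(x,\cdot))=Z-v_{xx}$. So it suffices to prove
\begin{equation}\label{e:slice}
\rho(q)\le C|f(q)|_2
\end{equation}
for $q\in H^2(\R^d)$ that are even in each variable and satisfy \eqref{e:con}. Near the wells \eqref{e:slice} holds because $s$ is constant there, and $\Delta_y-1$ and $\cL_0$ are invertible on such even functions. The proof of Lemma~\ref{l:split}, carried out in $\R^d$, gives $\rho(q)\le C(1+|f(q)|_2)$. It also shows that, if $\e\to0$ and $f(q_j)\to0$, a subsequence converges in $L^2\cap L^\infty$, and then in $H^2$, to an even decaying solution of $\Delta_yq=W'(q)$. That solution is $0$ or $u_0$. So $|f|_2$ is bounded below away from the wells, uniformly in $b\in[0,\bar b]$, and \eqref{e:slice} follows.

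The path $x\mapsto v(x,\cdot)$ is uniformly continuous in $L^2$, and $\rho\in L^2(\R)$. So the path converges to wells $q_\pm$. Then $\|v(x,\cdot)-q_\pm\|_{H^2}\le C\rho(x)$ for large $\pm x$.
\end{Proof}

The next identity is the source of the condition on $\mu$.

\begin{Lemma}\label{l:poh}
Let $\Lambda_\infty q=\kappa\,y\cdot\nabla q-2\beta q$. For smooth, exponentially decaying $q$ on $\R^d$,
\begin{equation}\label{e:poh}
\int Q_0(q)\,dy+\langle\Delta_yq-W'(q),\Lambda_\infty q\rangle=\int P(q)\,dy,\qquad P(q)=-(\beta+\gamma_0)q^2+b\gamma_0q^3+\tfrac12b\beta q^4 .
\end{equation}
The coefficients of $P$, and the norm $\|w_0-\Lambda_\infty u_0\|_{H^4_*}$, are at most $Cb|\beta|$.
\end{Lemma}
\begin{Proof}
The definitions \eqref{e:par} are equivalent to
\begin{equation}\label{e:eta}
\eta_1=(d-2)\kappa+4\beta,\qquad \eta_2=d\kappa+6\beta .
\end{equation}
After integration by parts, the coefficient of $|\nabla q|^2$ on the left of \eqref{e:poh} is $-\frac12\eta_1+\frac12(d-2)\kappa+2\beta=0$. What remains is $V_0+d\kappa W+2\beta qW'=P$.

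Taking $q=u_0$ gives $\int P(u_0)=0$. Since $\int(u_0^2-bu_0^3)=\int u_0$, this reads
\[
(\beta+\gamma_0)\int u_0=b\beta\int\big(\tfrac12u_0^4-u_0^3\big),
\]
which bounds the coefficients. At order $\e$, the equation for $v_h$ says that $-\cL_0w_0$ is the first variation of $\int Q_0$ at $u_0$. Differentiating \eqref{e:poh} at $u_0$ therefore gives $\cL_0(w_0-\Lambda_\infty u_0)=-P'(u_0)$.
\end{Proof}

\begin{Proposition}\label{p:cal}
There is $C_1=C_1(d,k,\bar b)$ such that, for $v\in\cA_k$ with $\cB(v)<\infty$, the limit $E(v)$ exists and
\[
|E(v)-\cB(v)|\le\big(C_1\mu+o(1)\big)\cB(v)+o(c).
\]
\end{Proposition}
\begin{Proof}
Completing the square gives $E=\frac12\|Z\|^2+\e H$, where $H$ is the improper integral over $\Sigma$ of
\[
h=Q_\e(v)+\chi s\,w_hS_\e(v)-\tfrac\e2\chi^2s^2w_h^2 .
\]
We claim that for every $\delta>0$ there is $C'$ such that, for small $\e$,
\begin{equation}\label{e:H}
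\big|H-\kappa\|v_x\|^2\big|\le(C_1b|\beta|+\delta)\|v_x\|^2+C'\big(1+\|Z\|^2\big).
\end{equation}
Since $\e\kappa=c^2/2$, multiplication by $\e$ then proves the proposition. Steps 1--3 treat $k=1$.

\emph{Step 1. A bounded multiplier.}
Let $\omega$ be a smooth cutoff with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[2,\infty)$. For $R\ge2R_0$ put
\[
\zeta=y\,\omega(|y|/R),\qquad \Lambda=\kappa\,\zeta\cdot\nabla_y-2\beta,\qquad \varphi=w_h-\Lambda v_h,\qquad w=v-sv_h .
\]
Below, $\varpi$ denotes nonnegative quantities independent of $v$ with $\lim_{R\to\infty}\limsup_{\e\to0}\varpi=0$. By Lemma~\ref{l:poh}, $\|\varphi\|_{H^4_*}\le Cb|\beta|+\varpi$. If $q_*$ is the well that realizes $\rho(x)$, then $w=v-q_*-(s-s(q_*))v_h$ and $|s-s(q_*)|\le C\rho$. Hence $\|w(x,\cdot)\|_{H^2}\le C\rho$, and $\|w\|_{H^1(\R^n)}^2\le CN$ by Lemma~\ref{l:coer}.

Put $\Phi=sw_h+\Lambda w=\Lambda v+s\varphi$. The terms of $\int h\,dy+\langle Z,\Lambda w\rangle$ that contain $x$-derivatives are $-\frac12\eta_1|v_x|_2^2+\langle v_{xx},\Phi\rangle$. Integrating by parts and using \eqref{e:eta}, we find
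\begin{equation}\label{e:id}
\begin{aligned}
\int h\,dy+\langle Z,\Lambda w\rangle={}&\frac d{dx}\langle v_x,\Phi\rangle+\kappa|v_x|_2^2\\
&+\frac\kappa2\int(\dv\zeta-d)v_x^2\,dy-s'\langle v_x,\varphi\rangle+\cR(v(x,\cdot)).
\end{aligned}
\end{equation}
Here $\cR(q)$ is the value of the left side on the $x$-independent function $q$. By Lemma~\ref{l:coer}, $\langle v_x,\Phi\rangle\to0$ as $x\to\pm\infty$.

\emph{Step 2. The remainder.}
With $f$ as in \eqref{e:slice},
\[
\e\cR(q)=\int e_\e(q)\,dy-\tfrac12|f(q)|_2^2+\e\big\langle f(q),\Lambda(q-s(q)v_h)\big\rangle .
\]
Both wells are critical points of $\int e_\e\,dy$, and both have value zero, by Lemma~\ref{l:flat}. So $\cR$ and its derivative vanish at both wells. On the other hand, the computation of Lemma~\ref{l:poh} gives
\[
\begin{aligned}
\cR(q)={}&\int P(q)\,dy+\kappa\int(\dv\zeta-d)\big(\tfrac12|\nabla q|^2+W(q)\big)-(\nabla\zeta-I)\nabla q\cdot\nabla q\;dy\\
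&+s(q)\big(\langle q,\Delta_y\varphi\rangle-\langle W'(q),\varphi\rangle\big)+\e\cR_1(q).
\end{aligned}
\]
The term $\cR_1$ collects $\e^{-1}(V_\e-V_0)$, $\e^{-1}(W_\e-W)$, and the pairings of $w_h$ with $w_h$ and $\Lambda(q-s(q)v_h)$. After integration by parts it contains no derivative of $q$. On the convex set $\{\|q\|_\infty\le M\}$ its second derivative is bounded by $C'$ as a form on $L^2$. On the same set, the first and third terms have second derivatives bounded by $Cb|\beta|+\varpi$. The integrand of the second term is supported in $\{|y|\ge R\}$, and $|\nabla\zeta|\le C$. Taylor's formula at $q_*$ now gives
\begin{equation}\label{e:R}
|\cR(v(x,\cdot))|\le(Cb|\beta|+\varpi)\rho^2+C\kappa\|w(x,\cdot)\|^2_{H^1(\{|y|>R\})}.
\end{equation}

\emph{Step 3. The tail.}
Since $\Delta_yv_h=W_\e'(v_h)+\e w_h$, we have, in the sense of distributions,
\[
Z=\Delta w+s''v_h-\big[W_\e'(v)-W_\e'(sv_h)\big]-\big[W_\e'(sv_h)-sW'_\e(v_h)\big].
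\]
For $|y|\ge R/2$ the first bracket is $\tilde Vw$ with $\tilde V\ge\frac12$. The second is $O(s(1-s)v_h^2)$. Test with $\psi^2w$, where $\psi=1-\omega(2|y|/R)$, and integrate the term with $s''$ by parts in $x$. By \eqref{e:s},
\[
\|\psi\nabla w\|^2+\tfrac12\|\psi w\|^2\le\|Z\|\,\|\psi w\|+C\big(R^{-1}+|\psi v_h|_2\big)N .
\]
Therefore $\|w\|^2_{H^1(\{|y|>R\})}\le C\|Z\|^2+\varpi N$. As $v_x=w_x+s'v_h$, the same bound holds for $\|v_x\|^2_{L^2(\{|y|>R\})}$.

Now integrate \eqref{e:id} in $x$, and use \eqref{e:R} and $\|\Lambda w\|\le C'N^{1/2}$. We obtain that $H$ exists and
\[
\big|H-\kappa\|v_x\|^2\big|\le(Cb|\beta|+\varpi)N+C'\|Z\|N^{1/2}+C\kappa\|Z\|^2 .
\]
Fixing $R$ large and applying Young's inequality gives \eqref{e:H}.

\emph{Step 4. Junctions.}
Let $\tilde Z$ and $\tilde H$ be the quantities of $\tv\in\cA_1$, taken over $\R^n$. On $\Sigma\setminus D$ the integrands for $v$ and $\tv$ agree. Outside this set $sw_h$ is bounded in $L^2$, because $s=0$ for $x\le1$. So \eqref{e:D} gives
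\begin{equation}\label{e:arm}
\|\tilde Z\|_{L^2(\R^n)}^2+|H-\tilde H|+\big|\,\|v_x\|^2-\|\tv_x\|^2\big|\le C'(1+\|Z\|^2).
\end{equation}
Thus \eqref{e:H} for $\tv$ implies \eqref{e:H} for $v$.
\end{Proof}

\begin{Remark}\label{r:alpha}
For $d=1$, let $(\lambda_0,\psi_0)$ be the normalized top eigenpair of $\cL_0$. In our notation the pearling parameter of \cite{PW15,PW21} is
\[
\alpha_0=\frac1{4\lambda_0^2}\Big\langle\big(W'''(u_0)(w_0-\gamma_0)+(\eta_2-\eta_1)W''(u_0)\big)\psi_0,\psi_0\Big\rangle .
\]
By Lemma~\ref{l:poh} and \eqref{e:eta}, the multiplier equals $\kappa\big(W'''(u_0)\,yu_0'+2W''(u_0)\big)+O(b|\beta|)$. Differentiating the top eigenvalue $t^2\lambda_0$ of $\partial_y^2-t^2W''(u_0(ty))$ at $t=1$ then gives $\alpha_0=-\kappa(1+O(\mu))/(2\lambda_0)$. So for small $\mu$ the undulation condition $\alpha_0<0$ holds, and the decay rate $\sqrt{-\alpha_0\lambda_0\e}$ of \cite{PW21} is $\frac c2(1+O(\mu))$.
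\end{Remark}

\section{Existence of end caps and junctions}

Fix $b$, $\eta_1$ and $\eta_2$. Put $\sigma_1=\sigma$, and $\sigma_k=\sigma-\tau_1$ for $k\ge3$. We say that $v\in\cA_k$ has \emph{low energy} if
\[
\cB(v)\le c\,(\sigma_k+\tau_1/2).
\]
Then $\|Z\|^2\le Cc$ and $\|v_x\|^2\le C/c$. So the compactness principle applies, and by \eqref{e:arm} Lemma~\ref{l:coer} applies to $\tv$. Note that $\tau(x)$ tends to $\sigma+o(1)$ at an end where $\tv\to v_h$, and to $0$ at an end where $\tv\to0$.

\begin{Lemma}\label{l:tau}
Let $v$ have low energy and let $X_1<X_2$, with $X_1\ge0$ if $k\ge3$. Then
\[
|\tau(X_2)-\tau(X_1)|\le\int_{\Sigma\cap\{X_1<x<X_2\}}|Zv_x|+C'c+Ce^{-X_1/C},
\]
where the last term is absent for $k=1$. Moreover $\int_\Sigma|Zv_x|\le\|Z\|\,\|v_x\|\le\cB(v)/c$.
\end{Lemma}
\begin{Proof}
We integrate $\tau'=-\langle S_\e(\tv),\tv_x\rangle$. By \eqref{e:D}, the set $D$ contributes at most $C(e^{-X_1/C}+\|Z\|^2)$. On $\Sigma\setminus D$ we have $S_\e(\tv)=Z+\e sw_h$. Up to $O(\e)$, the second summand contributes
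\[
\e\int_{X_1}^{X_2}s\,\langle w_h,\tv_x\rangle\,dx=\e\big[s\langle w_h,\tv\rangle\big]_{X_1}^{X_2}-\e\int_{X_1}^{X_2}s'\langle w_h,\tv\rangle\,dx .
\]
Here $|\langle w_h,\tv\rangle|\le C'$, and $\int|s'|\le C'/c$ by \eqref{e:s} and Lemma~\ref{l:coer}. Finally $\e/c=O(c)$.
\end{Proof}

\begin{Lemma}\label{l:neck}
There is $a_1\in(0,\frac12]$ such that the following hold for small $\e$ and $v$ of low energy.

(a) If $k=1$ and $v(x,0)\le a_1$, then $|\tau(x)|\le\sigma/4$.

(b) If $k\ge3$ and $\tv\to v_h$ as $x\to+\infty$, then $v\ge a_1$ on $\Gamma$.
\end{Lemma}
\begin{Proof}
Otherwise there are $\e_j\to0$ and counterexamples $v_j$, at points $(x_j,0)\in\Gamma$ with $\limsup v_j(x_j,0)\le0$. The limit in the compactness principle is a nonnegative solution with a zero, so it vanishes identically. For $k=1$ this gives $\tau_j(x_j)\to0$, a contradiction.

For $k\ge3$ we obtain $X_j\to\infty$ with $\tau_j(X_j)\to0$. Indeed, if $x_j\to\infty$ we take $X_j=x_j$. If $x_j$ is bounded, then $\tau_j(X)\to0$ for each fixed $X$, and we let $X_j$ grow slowly. Lemma~\ref{l:tau} on $(X_j,\infty)$ gives $\sigma\le\sigma-\tau_1/2+o(1)$, again a contradiction.
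\end{Proof}

We now define the admissible set $\cK$. It consists of the $\G$-invariant $v\in\cA_k$ with $\cB(v)<\infty$ and $\tv\to v_h$ as $x\to+\infty$, subject to one further condition:
\begin{itemize}
\item for $k=1$, that $v\to0$ as $x\to-\infty$;
\item for $k\ge3$, that $\dist_{L^\infty(B_{R_1})}(v,\cY)\le\delta_1$, with $R_1,\delta_1$ from Lemma~\ref{l:iso} for $a=a_1$.
\end{itemize}

\begin{Lemma}\label{l:int}
There is $\delta_2>0$ such that, for small $\e$, every $v\in\cK$ of low energy satisfies $v+\xi\in\cK$ for all $\G$-invariant $\xi\in C_c^\infty$ with $\|\xi\|_\infty\le\delta_2$.
\end{Lemma}
\begin{Proof}
It suffices to show that $|v|\le M-\frac12$, that $|v|\le\frac3{32}$ where $\dist(z,\Gamma)\ge R_0$, and, for $k\ge3$, that the distance to $\cY$ is at most $\delta_1/2$. Suppose that one of these fails along a sequence $\e_j\to0$.

For $k\ge3$, any limit of the untranslated $v_j$ lies in $\mathcal X(a_1)$, by Lemma~\ref{l:neck}(b), and within $\delta_1$ of $\cY$. By Lemma~\ref{l:iso} it belongs to $\cY$. So the third bound cannot fail.

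If one of the pointwise bounds fails at points $z_j$, then $\dist(z_j,\Gamma)$ is bounded, by the compactness principle. After a rotation and a translation along the arm where needed, $v_j$ converges near $z_j$ to a member of $\cY$ or of $\cS(0)$. This contradicts Lemma~\ref{l:conf}(a).
\end{Proof}

\begin{Lemma}\label{l:test}
For small $\e$ there is $v\in\cK$ with $\cB(v)\le c\,(\sigma_k+o(1))$.
\end{Lemma}
\begin{Proof}
Let $U$ be the solution of Proposition~\ref{p:wave}, from part (a) if $k\ge3$ and from part (b) if $k=1$. In the second case $U$ is radial in $y$, by Lemma~\ref{l:mp}. Put $\tilde U=\chi U$. Let $s_U(x)=s(\tilde U(x,\cdot))$, and let $\rho_U(x)$ be the $H^2$-distance from $\tilde U(x,\cdot)$ to $\{0,u_0\}$. Lemma~\ref{l:coer} with $\e=0$, together with the boundedness of $|\tilde U_x|_2$, gives
\[
\int_\R\rho_U^2+|s_U'|^2+|s_U''|^2\,dx\le C/c .
\]
Define $v=U+\chi s_U(v_h-u_0)$ on $\Sigma$, and extend it by symmetry. Then $\|v-U\|_\infty\le C'\e$, and $v$ has the required limits. So $v$ satisfies \eqref{e:con}. For $k\ge3$ it also satisfies the distance condition, since all limits of $U$ as $c\to0$ lie in $\cY$.

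We compare $Z$ with $S_0(U)$. On $D$ their difference is $O(\e e^{-|y|/2})$. On $\Sigma\setminus D$ it equals
\[
s_U''(v_h-u_0)+\Big[s_U\Delta_y(v_h-u_0)-W_\e'\big(U+s_U(v_h-u_0)\big)+W'(U)-\e s\,w_h\Big].
\]
On every slice the bracket is $O(\e)$ in $L^2$. On slices where $\rho_U$ is small we have $s=s_U\in\{0,1\}$. There the bracket vanishes if $U$ is replaced by $s_Uu_0$, and its derivative with respect to $U$ is $O(\e)$. So it is $O(\e\rho_U)$ on every slice. Hence
\[
\|Z-S_0(U)\|+\|v_x-U_x\|\le C'\e c^{-1/2}.
\]
Since $\|S_0(U)+cU_x\|\le Cc$ and $c\|U_x\|^2\le\sigma_k$, we conclude that $\cB(v)=c^2\|U_x\|^2+o(c)\le c\,(\sigma_k+o(1))$.
\end{Proof}

\begin{Proof}[Proof of Theorems~\ref{t:cap} and \ref{t:Y}]
Assume $C_1\mu_0\le\frac14$. By Proposition~\ref{p:cal}, $E$ is bounded below on $\cK$ for small $\e$. Fix such an $\e$ and take a minimizing sequence $v_j$. Proposition~\ref{p:cal} and Lemma~\ref{l:test} give, for large $j$,
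\begin{equation}\label{e:up}
\cB(v_j)\le c\,\big(\sigma_k+C\mu+o(1)\big).
\end{equation}
We decrease $\mu_0$ so that $C\mu_0\le\tau_1/4$ for the constants in \eqref{e:up} and in \eqref{e:Eup} below. Then the $v_j$ have low energy. For $k=1$, we translate them so that $v_j(0,0)=a_1$ and $v_j(x,0)\ge a_1$ for $x\ge0$.

\emph{The limit is a solution.}
By Lemma~\ref{l:split}, a subsequence converges locally uniformly, and weakly in $H^2(\Sigma\cap\{|x|<X\})$ for every $X$, to a $\G$-invariant $v\in\cA_k$. The functions $s$ converge pointwise. So $v$ satisfies \eqref{e:up} by weak lower semicontinuity.

Let $\xi$ be as in Lemma~\ref{l:int}. Then $v_j+\xi\in\cK$, so
\[
\liminf_{j\to\infty}\int_\Sigma e_\e(v_j+\xi)-e_\e(v_j)\ge0 .
\]
The integrand has compact support. It is affine in $\nabla v_j$ and $\Delta v_j$, with coefficients that converge uniformly. Therefore $E(v+\xi)\ge E(v)$, and $u=u_\infty+v$ is a symmetric local minimizer. The first variation vanishes on invariant test functions and, by averaging over $\G$, on all test functions. Thus $u$ solves \eqref{e:FCH} weakly. The equation gives $\Delta S_\e(v)\in L^2_{\rm loc}$, and bootstrapping shows that $u$ is smooth.

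\emph{The limit has the right ends.}
By Lemma~\ref{l:coer}, $\tv$ converges to wells at $x=\pm\infty$. Since $v(x,0)\ge a_1$ for $x\ge0$, the well at $+\infty$ is $v_h$. For $k\ge3$, Lemma~\ref{l:coer} and \eqref{e:D} now give $u-u_h\in H^2(\Sigma)$.

For $k=1$, suppose that the well at $-\infty$ is also $v_h$. Lemma~\ref{l:neck}(a) gives $|\tau(0)|\le\sigma/4$. Applying Lemma~\ref{l:tau} on both half-lines yields $\frac32\sigma\le\sigma+\tau_1/2+o(1)$. This is false because $\tau_1\le\sigma/2$. So the well at $-\infty$ is $0$.

\emph{Energy.}
Proposition~\ref{p:cal} and \eqref{e:up} give
\begin{equation}\label{e:Eup}
E(v)\le c\,\big(\sigma_k+C\mu+o(1)\big).
\end{equation}
For $k\ge3$ this completes the proof of Theorem~\ref{t:Y}. For $k=1$, Lemma~\ref{l:tau} on the whole line gives
\[
\sigma-o(1)\le\|Z\|\,\|v_x\|\le\cB(v)/c\le\sigma+C\mu+o(1).
\]
Together with Proposition~\ref{p:cal}, this proves the estimate of $E(v)$. It also gives $(\|Z\|-c\|v_x\|)^2\le c\,(C\mu+o(1))$, from which the estimate of $\int u_x^2$ follows.

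\emph{Undulations.}
Let $k=1$. The continuous function $\tau$ runs from $0$ to $\sigma+o(1)$. So there is an interval $I$ on which it passes from $\sigma/4$ to $3\sigma/4$ and stays between these values. By Lemmas~\ref{l:tau} and \ref{l:split},
\[
\tfrac12\sigma-o(1)\le\|Z\|\,\|v_x\|_{L^2(I\times\R^d)}\le C\sqrt c\,(1+|I|)^{1/2}.
\]
Hence $|I|\ge1/(Cc)$.

We claim that for some $\ell$, all small $\e$ and all $x_0\in I$, the function $v(\cdot,0)$ both rises and falls by at least $1/\ell$ in $[x_0,x_0+\ell]$. If not, the compactness principle produces a member of $\cS(0)$ that has tension in $[\sigma/4,3\sigma/4]$ and is monotone on the positive $x$-axis. Translating it to $x=+\infty$ gives $\bar u\in\cS(0)$ with the same tension, constant on the axis. This solution is analytic and radial in $y$. Write $\bar u=\sum_m p_m(x)|y|^{2m}$ near the axis. The equation expresses $p_{m+1}$ through $p_m''$ and a polynomial in $p_0,\dots,p_m$. Since $p_0$ is constant, so is every $p_m$. Thus $\bar u$ is independent of $x$, and its tension is $0$ or $\sigma$. This contradiction proves the claim.

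By Lemma~\ref{l:split}, $v$ is H\"older continuous uniformly in $\e$. So each window $[x_0,x_0+\ell]$ in $I$ contributes at least $1/C'$ to $\|v_x\|^2$. As $\|v_x\|^2\le C/c$, we obtain $|I|\le C'/c$. Enlarging $\ell$ completes the proof of Theorem~\ref{t:cap}.
\end{Proof}

\end{document}
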